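\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumerate}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{problems}{Problems}

\newcommand{\age}{\operatorname{Age}}
\newcommand{\fac}{\operatorname{Fac}}
\newcommand{\NN}{\mathbb N}
\newcommand{\CC}{\mathcal C}

\title{The path-minimal graphs with a well-quasi-ordered age}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A graph is path-minimal if it has finite induced paths of unbounded length and embeds in each of its induced subgraphs that still has such paths. Using sums of paths labelled by uniformly recurrent words, Pouzet and Zaguia built $2^{\aleph_0}$ path-minimal graphs whose ages are well-quasi-ordered (wqo) and pairwise incomparable. We classify all path-minimal graphs with a wqo age. Up to mutual embeddability they are exactly the sums of this kind over finite alphabets, and exactly the path-minimal graphs of bounded clique-width. A wqo age is shared by at most two of them, and a wqo hereditary class includes the ages of only finitely many. We also answer two problems of Pouzet and Zaguia in the negative: a path-minimal graph need not have a wqo age, and a graph with induced paths of unbounded length need not embed a path-minimal graph. The last example settles a question of Pouzet on graphs minimal for their age.
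\end{abstract}

\section{Introduction and presentation of the results}

All graphs are simple and undirected, and a \emph{path} always means a finite induced path. A graph \emph{has long paths} if the lengths of its paths are unbounded. What must such a graph contain? The direct sum and the complete sum of all finite paths reappear in each of their induced subgraphs with long paths, and Pouzet and Zaguia \cite{PZ} found a continuum of other graphs that behave in this way. Our aim is to decide when their construction accounts for every example.

A graph $G$ \emph{embeds} in $G'$ if it is isomorphic to an induced subgraph of $G'$. Two graphs are \emph{equimorphic} if each embeds in the other. The \emph{age} $\age(G)$ is the class of finite graphs that embed in $G$. A class of finite graphs is \emph{well-quasi-ordered} (wqo) if it has no infinite antichain for embeddability. A graph is \emph{path-minimal} if it has long paths and embeds in each of its induced subgraphs with long paths; this property is invariant under equimorphy. The main theorem of \cite{PZ} states that there are $2^{\aleph_0}$ path-minimal graphs with wqo, pairwise incomparable ages.

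These graphs are obtained as follows. Let $L$ be an alphabet, let $\star$ be a map from $L\times L$ to $\{0,1\}$, and let $w_0,w_1,\dots$ be a finite or infinite sequence of nonempty finite words on $L$. Take disjoint paths $C_0,C_1,\dots$ and label the successive vertices of $C_n$ by the letters of $w_n$. For $m<n$, join a vertex of $C_m$ labelled $a$ to a vertex of $C_n$ labelled $b$ exactly when $a\star b=1$. The resulting graph, with its labels forgotten, is the \emph{lexicographical sum} $S_\star(w_0,w_1,\dots)$. Following \cite{PZ}, we call the $C_n$ its \emph{components}.

A \emph{scheme} is a triple $\Sigma:=(L,\star,W)$ in which $L$ is finite and $W$ is the set of finite factors of a uniformly recurrent word $u$ that uses every letter of $L$. We put $Q_\Sigma:=S_\star(w_0,w_1,\dots)$, where the $w_n$ are words of $W$ whose lengths tend to infinity. Up to equimorphy, $Q_\Sigma$ does not depend on the choice of these words. It is the graph denoted by $\widehat Q_{(u,\star)}$ in \cite{PZ}. The scheme is \emph{reduced} if for any two distinct letters $a,b$ there is a letter $c$ with $a\star c\ne b\star c$ or $c\star a\neq c\star b$. Identifying the letters that are not distinguished in this way turns any scheme into a reduced one with the same graph. Our main result says that no other construction is needed.

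\begin{theorem}\label{thm:main}
For a graph $G$, the following properties are equivalent:
\begin{enumerate}[(i)]
\item $G$ is path-minimal and $\age(G)$ is wqo;
\item $G$ is path-minimal and $\age(G)$ has bounded clique-width;
\item $G$ is equimorphic to $Q_\Sigma$ for some reduced scheme $\Sigma$.
\end{enumerate}
\end{theorem}

The implication $(iii)\Rightarrow(i)$ is Proposition 17 of \cite{PZ}. The new part is that each of $(i)$ and $(ii)$ implies $(iii)$.

The reduced scheme is a complete invariant. Write $\widetilde W$ for the set of reversals of the words of $W$. Two schemes $(L,\star,W)$ and $(L',\star',W')$ are \emph{isomorphic} if some bijection $L\to L'$ carries $\star$ to $\star'$ and carries $W$ onto $W'$ or onto $\widetilde{W'}$. The \emph{dual} of $\Sigma$ is $\Sigma^d:=(L,\star^d,W)$, where $a\star^d b:=b\star a$. The \emph{trivial} scheme has a single letter $a$, with $a\star a=0$; its graph is a direct sum of paths.

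\begin{theorem}\label{thm:invariant}
Let $\Sigma$ and $\Sigma'$ be reduced schemes.
\begin{enumerate}[(1)]
\item $Q_\Sigma$ embeds in $Q_{\Sigma'}$ if and only if $\Sigma$ and $\Sigma'$ are isomorphic.
\item $\age(Q_\Sigma)\subseteq\age(Q_{\Sigma'})$ if and only if $\Sigma$ is trivial or is isomorphic to $\Sigma'$ or to $(\Sigma')^d$.
\end{enumerate}
\end{theorem}

So, once the age of the direct sum of paths is set aside, \emph{any} two distinct wqo ages of path-minimal graphs are incomparable. The main theorem of \cite{PZ} follows by letting $W$ run through the factor sets of Sturmian words, with any operation $\star$ on two letters that makes the scheme reduced. We also get an answer to Problem (iii) of \cite{PZ} for wqo ages. Up to equimorphy, exactly one path-minimal graph has the age of $Q_\Sigma$ if the reduced scheme $\Sigma$ is isomorphic to its dual, and exactly two have it otherwise. The second case occurs for $a\star b:=b$ on $\{0,1\}$.

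Pouzet and Zaguia proved that an incomparability graph with long paths embeds the direct sum or the complete sum of all paths \cite[Theorem 2]{PZ}. Every wqo class has such a finite list of unavoidable graphs.

\begin{theorem}\label{thm:basis}
Let $\CC$ be a hereditary class of finite graphs.
\begin{enumerate}[(1)]
\item If $\CC$ is wqo or has bounded clique-width, then every graph $G$ with long paths and with $\age(G)\subseteq\CC$ embeds some $Q_\Sigma$.
\item If $\CC$ is wqo, then up to isomorphism only finitely many reduced schemes $\Sigma$ satisfy $\age(Q_\Sigma)\subseteq\CC$.
\end{enumerate}
\end{theorem}

Problems (i) and (ii) of \cite{PZ} ask whether every graph with long paths embeds a path-minimal graph, and whether every path-minimal graph has a wqo age. Both answers are negative, so the hypotheses on ages in Theorems \ref{thm:main} and \ref{thm:basis} cannot be dropped.

\begin{theorem}\label{thm:nonwqo}
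There are $2^{\aleph_0}$ path-minimal graphs whose ages are pairwise incomparable and not wqo.
\end{theorem}

A graph is \emph{minimal for its age} if it embeds in each of its induced subgraphs having the same age \cite{P79}.

\begin{theorem}\label{thm:none}
There are countable graphs $K$ and $K'$ with long paths such that:
\begin{enumerate}[(1)]
\item neither of them embeds a path-minimal graph;
\item no induced subgraph of $K$ with the age of $K$ is minimal for its age;
\item every induced subgraph of $K'$ with long paths has an induced subgraph with long paths and a strictly smaller age.
\end{enumerate}
\end{theorem}

Items (1), (3) and (2) settle Questions 1, 2 and 3 of \cite{PZ}, respectively. Question 3 goes back to Pouzet \cite{P79}, whose examples are multirelations and not graphs.

For hereditary classes in general, wqo and bounded clique-width are independent conditions. Cycles form an antichain of bounded clique-width, and Lozin, Razgon and Zamaraev \cite{LRZ} found a wqo class of unbounded clique-width. Duron, M\"ahlmann and Toru\'nczyk \cite{DMT} recently proved that a hereditary class has bounded clique-width if it remains wqo when its vertices carry two labels; see also \cite{DL}. Their theorem does not apply here, since a class containing all paths never has that property. Unions of paths with extra edges prescribed by labels also occur in M\"ahlmann's obstructions to bounded shrub-depth \cite{Mah}. A classification by uniformly recurrent words, for the different notion of a minimal prime age, was obtained by Oudrar, Pouzet and Zaguia \cite{OPZ}.

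Problem (iv) of \cite{PZ} asks for a partition into paths that is compatible with path-minimality. For wqo ages, and up to equimorphy, the components of $Q_\Sigma$ provide one (Lemma \ref{lem:criterion}). We do not settle Problems (iii) and (iv) for other ages.

\begin{problems}
Let $G$ be a path-minimal graph whose age is not wqo.
\begin{enumerate}[(i)]
\item Up to equimorphy, are there at most two path-minimal graphs with the age of $G$?
\item Is $G$ equimorphic to a graph partitioned into paths in such a way that every long enough path lies in one part?
\end{enumerate}
\end{problems}

\subsubsection*{An outline of the proof of Theorem \ref{thm:main}.}

Let $G$ have long paths. Given a finite set $F$ of vertices, a path outside $F$ spells a word whose letters are the neighbourhoods in $F$ of its vertices. We choose, coherently in $F$, a minimal language of words spelled in this way (Lemma \ref{lem:coherent}). Two vertices are equivalent if these languages do not tell them apart. If there are finitely many classes, they supply a finite alphabet and $G$ embeds some $Q_\Sigma$ (Proposition \ref{prop:extract}).

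It remains to bound the number of classes. When clique-width is bounded, a balanced cut leaves a long stretch of a path on one side, and this stretch distinguishes the inequivalent vertices on the other side (Proposition \ref{prop:cw}). When the age is wqo, long induced cycles are excluded, so a vertex that has neighbours on the chosen paths has many. Such vertices are recognised by their degrees, which lets us transfer the wqo property from graphs to words. A wqo set of words includes only finitely many minimal languages (Lemma \ref{lem:finiteunion}). Applied to pairs of vertices, this gives the bound (Proposition \ref{prop:admissible}).

\section{Prerequisites}

We write $N(v)$ for the neighbourhood of a vertex $v$, and $G-D$ for the graph obtained by deleting a set $D$ of vertices. If $G$ has long paths and $D$ is finite, then $G-D$ has long paths. We use two standard properties of a wqo: every infinite sequence has an infinite nondecreasing subsequence, and every nonempty family of initial segments has a minimal member.

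\subsection{Words and minimal languages}

In this subsection alphabets are finite and words are ordered by the factor relation. We denote by $w(x)$ the letter of $w$ in position $x$. By a \emph{language} we mean an infinite set of finite words that is closed under taking factors. A language is \emph{minimal} if it includes no other language. The minimal languages are the sets $\fac(u)$ of finite factors of uniformly recurrent words $u$; see \cite{Lot} for background. The next facts are classical.

\begin{lemma}\label{lem:words}
\begin{enumerate}[(1)]
\item Every language includes a minimal language.
\item A language $W$ is minimal if and only if each $w\in W$ is a factor of all long enough words of $W$. In that case, for all $w,t\in W$, some word of the form $wytzw$ belongs to $W$.
\item Reversal and letter-to-letter maps preserve minimality. Two minimal languages with an infinite intersection are equal.
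\end{enumerate}
\end{lemma}
\begin{proof}
A language has a finite nonzero number of words of each length. Hence the intersection of a chain of languages is a language, and (1) follows by Zorn's lemma. If $W$ is minimal and $w\in W$, the words of $W$ without the factor $w$ form a proper factor-closed subset, which must be finite. The converse is clear. To find $wytzw$, cut a long word of $W$ into three long pieces. Item (3) follows from (2) and the definition.
\end{proof}

The following lemma can also be deduced from the description of wqo factor-closed sets by Lhote, Lopez and Sch\"utze \cite{LLS}. We give a direct proof.

\begin{lemma}\label{lem:finiteunion}
A wqo factor-closed set of words includes only finitely many minimal languages.
\end{lemma}
\begin{proof}
Suppose not. Let $U$ be minimal among the factor-closed subsets of the given set that include infinitely many minimal languages, and let $\mathcal F$ be the family of minimal languages included in $U$. If $t\in U$, the words of $U$ without the factor $t$ form a smaller factor-closed set, and this set includes every member of $\mathcal F$ that misses $t$. So each $t\in U$ belongs to all but finitely many members of $\mathcal F$.

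Choose distinct $W_1,W_2\in\mathcal F$ and $w\in W_2\setminus W_1$. Let $t\in W_1$ be nonempty; then $w$ is not a factor of $t$. Some member of $\mathcal F$ contains both $w$ and $t$, and hence a word $wytzw$. In this word, take the last occurrence of $w$ that starts before the displayed $t$, together with the next occurrence of $w$. The latter ends after $t$ does. The two occurrences therefore span a word of $U$, of length at least $|t|$, in which $w$ occurs exactly twice, as a prefix and as a suffix. Two such words of different lengths are incomparable. Since $|t|$ is arbitrary, $U$ has an infinite antichain, a contradiction.
\end{proof}

\subsection{Clique-width}

A finite graph has \emph{clique-width} at most $c$ if it can be built from single vertices, using $c$ colours, by three operations: disjoint union, changing one colour into another, and joining all vertices of one colour to all vertices of another \cite{CO}. This property passes to induced subgraphs. We need one well-known consequence.

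\begin{lemma}\label{lem:cut}
Let $H$ have clique-width at most $c$, and let $S\subseteq V(H)$ with $|S|\geq2$. Then $V(H)$ has a partition into sets $A$ and $B$, each containing at least $|S|/3$ elements of $S$, such that the vertices of $A$ have at most $c$ distinct neighbourhoods in $B$, and those of $B$ have at most $2^c$ distinct neighbourhoods in $A$.
\end{lemma}
\begin{proof}
Descend a term that builds $H$, choosing at each union an operand with the most elements of $S$. Stop at the first subterm with at most $2|S|/3$ of them, and let $A$ be its vertex set. It contains more than $|S|/3$ elements of $S$. Vertices of $A$ that have the same colour in this subterm have the same neighbours in $B:=V(H)\setminus A$. Both bounds follow.
\end{proof}

\section{Lexicographical sums of labelled paths}

In Subsection \ref{sub:long} we locate the long paths of $Q_\Sigma$ and check the properties listed in Theorem \ref{thm:main}. In Subsection \ref{sub:compare} we recover a reduced scheme from its graph.

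We use the following remark throughout. If $\varphi$ is strictly increasing and, for each $n$, either $w_n$ or its reversal is a factor of $w'_{\varphi(n)}$, then $S_\star(w_0,w_1,\dots)$ embeds in $S_\star(w'_0,w'_1,\dots)$. By Lemma \ref{lem:words}(2), it follows that $Q_\Sigma$ is well defined up to equimorphy, that isomorphic schemes give equimorphic graphs, and that every finite sum of words of $W$ embeds in $Q_\Sigma$.

\subsection{Long paths and components}\label{sub:long}

Pouzet and Zaguia proved the next lemma for the Boolean sum and the projections on two letters \cite[Lemma 20]{PZ}, and expected it to hold for every operation. An edge is \emph{transversal} if its ends lie in different components. Its \emph{lower end} is the one whose component has the smaller index.

\begin{lemma}\label{lem:long}
Let $\Sigma=(L,\star,W)$ be a scheme, and let $\rho$ be such that every word of $W$ of length $\rho$ contains each letter at least three times. Then every path of $Q_\Sigma$ with at least $(4|L|+1)\rho$ vertices lies in one component.
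\end{lemma}
\begin{proof}
Let $R$ be such a path. Suppose that some transversal edge of $R$ has a lower end labelled $a$. Among the vertices of $R$ whose label $b$ satisfies $a\star b=1$, choose one, $y$, whose component has the largest index. Every lower end labelled $a$ of a transversal edge of $R$ lies in an earlier component than $y$, so it is adjacent to $y$. There are thus at most two such ends, and at most four such edges. Hence $R$ has at most $4|L|$ transversal edges.

It follows that $R$ has a subpath $R_0$ with $\rho$ vertices inside one component $C$. If $R$ is not contained in $C$, it has an edge $vv'$ with $v\notin C$ and $v'\in C$. Then $v$ is adjacent to all vertices of $C$ that have the label of $v'$. Three of these lie in $R_0$, which is impossible in a path.
\end{proof}

The bound depends only on $\Sigma$, so it also holds for the sums of infinite paths $\widehat G_{(u,\star)}$ considered in \cite{PZ}. In the next lemma the alphabet may be infinite.

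\begin{lemma}\label{lem:criterion}
Let $G:=S_\star(w_0,w_1,\dots)$, with $|w_n|\to\infty$. Suppose that
\begin{enumerate}[(a)]
\item every long enough path of $G$ lies in one component;
\item for each $n$, every long enough word that is a factor of some $w_m$ has $w_n$ as a factor.
\end{enumerate}
Then $G$ embeds in each of its induced subgraphs with long paths, by a map that sends distinct components into distinct components. In particular, $G$ is path-minimal.
\end{lemma}
\begin{proof}
Let $H$ be such a subgraph. It still has long paths after finitely many components are deleted. By (a) and (b) we can therefore choose successively, in $H$, paths labelled $w_0,w_1,\dots$ that lie in components of increasing indices. Their union is the required copy of $G$.
\end{proof}

\begin{proposition}\label{prop:Q}
For every scheme $\Sigma=(L,\star,W)$, the graph $Q_\Sigma$ is path-minimal, and its age is wqo and has clique-width at most $2|L|+2$.
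\end{proposition}
\begin{proof}
Path-minimality follows from Lemmas \ref{lem:long} and \ref{lem:criterion}. For the wqo property we recall the argument of \cite{PZ}. By Lemma \ref{lem:words}(2), $W$ is wqo. A finite induced subgraph is described by the sequence of its intersections with the components, and each intersection by a sequence of words of $W$. Higman's theorem \cite{Hig} says that the finite sequences over a wqo are wqo under domination by a subsequence. Apply it twice, and note that domination between descriptions gives an embedding.

For the clique-width, insert the vertices in their natural order, one component after another. Reserve one colour for the vertex being inserted and one for its predecessor in the component. Colour every other vertex by its label and by whether it lies in the current component. The neighbours of the new vertex among those already present then form a union of colour classes.
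\end{proof}

\subsection{Comparing two schemes}\label{sub:compare}

Let $\Sigma=(L,\star,W)$ and $\Sigma'=(L',\star',W')$ be reduced. A word $w\in W$ is \emph{matched in} $\Sigma'$ if there is a word $w'\in W'\cup\widetilde{W'}$ of the same length such that
\begin{equation}\label{eq:match}
w(x)\star w(y)=w'(x)\star' w'(y)\qquad\text{for all positions }x,y.
\end{equation}

\begin{lemma}\label{lem:match}
If infinitely many words of $W$ are matched in $\Sigma'$, then $\Sigma$ and $\Sigma'$ are isomorphic.
\end{lemma}
\begin{proof}
Let $w$ be matched by $w'$, and long enough that both words use all the letters of their alphabets. Since $\Sigma$ is reduced, $w(x)=w(y)$ holds if and only if $w(x)\star w(z)=w(y)\star w(z)$ and $w(z)\star w(x)=w(z)\star w(y)$ for all $z$. The same is true of $w'$. By \eqref{eq:match}, the rule $w(x)\mapsto w'(x)$ therefore defines a bijection $L\to L'$ that carries $\star$ to $\star'$.

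There are finitely many bijections, so one of them, $\phi$, arises for infinitely many $w$. Then $\phi(W)$ has an infinite intersection with $W'$ or with $\widetilde{W'}$, and equals that language by Lemma \ref{lem:words}(3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:invariant}]
We start with necessity. Let $w\in W$ be long enough to contain each letter three times, and for Lemma \ref{lem:long} to apply to the paths of $Q_{\Sigma'}$ with $|w|$ vertices. Choose paths $A_1,A_2,\dots$ labelled $w$ in components of $Q_\Sigma$ of increasing indices. An embedding into $Q_{\Sigma'}$ that is defined on $A_i$ sends it into a single component, of index $j_i$ say. The labels of the images of its successive vertices spell a word $w'_i\in W'\cup\widetilde{W'}$. If $i<k$ and $w'_i=w'_k$, comparing the edges between $A_i$ and $A_k$ with those between their images gives:
\[
\text{$w$ is matched in $\Sigma'$ if $j_i<j_k$, and in $(\Sigma')^d$ if $j_i>j_k$.}
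\]

(1) Suppose that $Q_\Sigma$ embeds in $Q_{\Sigma'}$. Since components are finite, $j_i\to\infty$. Since the $w'_i$ take finitely many values, there are $i<k$ with $w'_i=w'_k$ and $j_i<j_k$. So all long words of $W$ are matched in $\Sigma'$, and Lemma \ref{lem:match} applies.

(2) Suppose that $\age(Q_\Sigma)\subseteq\age(Q_{\Sigma'})$ and that $\Sigma$ is not trivial. As $\Sigma$ is reduced, $\star$ takes the value $1$. Embed $A_1\cup\dots\cup A_m$ in $Q_{\Sigma'}$, where $m>|L'|^{|w|}$, and choose $i<k$ with $w'_i=w'_k$. Some vertex of $A_i$ has three neighbours in $A_k$, so $j_i\neq j_k$. Hence every long word of $W$ is matched in $\Sigma'$ or in $(\Sigma')^d$, and Lemma \ref{lem:match} applies to one of these schemes.

For sufficiency, we have seen that isomorphic schemes give equimorphic graphs. The sums $S_\star(w_0,\dots,w_n)$ and $S_{\star^d}(w_n,\dots,w_0)$ are isomorphic, so dual schemes give the same age. Finally, a finite direct sum of paths embeds in every graph with long paths.
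\end{proof}

\section{Extracting a scheme}

This section contains the proofs of Theorems \ref{thm:main} and \ref{thm:basis}. Subsection \ref{sub:equiv} defines an equivalence relation on the vertices of a graph with long paths. Subsections \ref{sub:cw} and \ref{sub:wqo} supply the bounds on its number of classes, and Subsection \ref{sub:end} concludes.

\subsection{Words read by paths}\label{sub:equiv}

Let $G=(V,E)$ be a countable graph with long paths, and let $F\subseteq V$ be finite. A path $p_1\dots p_n$ disjoint from $F$ \emph{reads over $F$} the word
\[
(N(p_1)\cap F)\cdots(N(p_n)\cap F),
\]
whose alphabet is the set $2^F$ of subsets of $F$. A word on $2^F$ is \emph{persistent} if, for every finite $D\supseteq F$, it is read over $F$ by a path disjoint from $D$. Factors of persistent words are persistent. If $F\subseteq F'$, the \emph{restriction} to $F$ of a word on $2^{F'}$ is obtained by intersecting its letters with $F$. Restriction preserves persistence.

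\begin{lemma}\label{lem:coherent}
One can assign to each finite $F\subseteq V$ a minimal language $W_F$ of persistent words on $2^F$ in such a way that $W_F$ is the restriction of $W_{F'}$ whenever $F\subseteq F'$.
\end{lemma}
\begin{proof}
Write $V$ as the union of finite sets $\varnothing=F_0\subseteq F_1\subseteq\cdots$. Let $W_{F_0}$ consist of all words on the one-letter alphabet $2^\varnothing$. These are persistent because $G$ has long paths.

Suppose that $W_{F_n}$ has been chosen, and let $w\in W_{F_n}$. Only finitely many words on $2^{F_{n+1}}$ restrict to $w$, and one of them is persistent. Otherwise each would have a finite set witnessing its failure, and the union of these sets would witness that $w$ is not persistent. So the persistent words on $2^{F_{n+1}}$ whose restriction lies in $W_{F_n}$ form a language. Let $W_{F_{n+1}}$ be a minimal language included in it. Its restriction is a language included in $W_{F_n}$, hence equal to $W_{F_n}$.

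For an arbitrary $F$, let $W_F$ be the restriction of $W_{F_n}$ for any $n$ with $F\subseteq F_n$. It is minimal by Lemma \ref{lem:words}(3).
\end{proof}

Fix such an assignment. A letter \emph{separates} two elements if it contains exactly one of them. Write $v\equiv v'$ if no letter occurring in $W_{\{v,v'\}}$ separates $v$ and $v'$. By Lemma \ref{lem:coherent} this can be tested in any $W_F$ with $v,v'\in F$, so $\equiv$ is an equivalence relation on $V$.

\begin{proposition}\label{prop:extract}
If $\equiv$ has finitely many classes, then $G$ embeds $Q_\Sigma$ for some scheme $\Sigma$.
\end{proposition}
\begin{proof}
Let $T$ be a set of representatives of the classes, and let $\tau(v)\in T$ represent the class of $v$. Choose paths $R_0,R_1,\dots$ as follows. Put $D_n:=T\cup V(R_0)\cup\dots\cup V(R_{n-1})$, and let $R_n$ be a path with $n+1$ vertices, disjoint from $D_n$, that reads over $D_n$ a word of $W_{D_n}$.

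Let $v\in R_m$ and $v'\in R_n$, with $m<n$. The letter $N(v')\cap D_n$ occurs in $W_{D_n}$, so it does not separate $v$ from $\tau(v)$. In other words,
\[
v\text{ is adjacent to }v'\quad\Longleftrightarrow\quad \tau(v)\in N(v')\cap T .
\]
Label each vertex $v$ of these paths by $(\tau(v),N(v)\cap T)$, an element of the finite set $T\times2^T$. Put $(t,S)\star(t',S'):=1$ if and only if $t\in S'$. If $w_n$ is the word of labels of $R_n$, then $G$ induces $S_\star(w_0,w_1,\dots)$ on the union of the $R_n$.

The words that are factors of infinitely many $w_n$ form a language, since by the pigeonhole principle there is one of each length. Let $W$ be a minimal language included in it, let $L$ be the set of letters occurring in $W$, and let $\Sigma:=(L,\star,W)$. Each word of $W$ is a factor of infinitely many $w_n$, so $Q_\Sigma$ embeds in $S_\star(w_0,w_1,\dots)$.
\end{proof}

\subsection{Ages of bounded clique-width}\label{sub:cw}

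The next proposition is akin to a theorem of Cocks on a path with stars attached according to a word \cite[Theorem 4.2]{Coc}, where infinitely many recurrent letters force unbounded clique-width.

\begin{proposition}\label{prop:cw}
If $\age(G)$ has clique-width at most $c$, then $\equiv$ has at most $3\cdot2^c$ classes.
\end{proposition}
\begin{proof}
Let $S$ be a finite set of at least two pairwise inequivalent vertices. Choose $M$ so that every word of $W_S$ of length $M$ contains all the letters occurring in $W_S$. Let $R$ be a path with $(4c+1)M$ vertices that reads over $S$ a word of $W_S$. Apply Lemma \ref{lem:cut} to the graph induced on $S\cup V(R)$, and let $A,B$ be the resulting partition.

Group the vertices of $A$ into at most $c$ classes by their neighbourhood in $B$. If a vertex of a class has a neighbour in $B\cap V(R)$, that neighbour is adjacent to the whole class, so the class has at most two vertices on $R$. Hence at most $4c$ edges of $R$ join $A$ to $B$. Some $M$ consecutive vertices of $R$ therefore lie in the same part. By the choice of $M$, the elements of $S$ have pairwise distinct neighbourhoods among these $M$ vertices. At least $|S|/3$ elements of $S$ lie in the other part, so $|S|/3\leq2^c$.
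\end{proof}

\subsection{Well-quasi-ordered classes}\label{sub:wqo}

Let $\CC$ be a hereditary class, let $r\geq1$ and put $[r]:=\{1,\dots,r\}$. A minimal language $W$ on the alphabet $2^{[r]}$ is \emph{admissible for $\CC$, of rank $r$,} if:
\begin{enumerate}[({A}1)]
\item each $j\in[r]$ belongs to some letter occurring in $W$, and any two elements of $[r]$ are separated by such a letter;
\item for each nonempty $w\in W$, some graph $H_w\in\CC$ consists of a path and $r$ further vertices, numbered $1,\dots,r$, over which the path reads $w$.
\end{enumerate}

\begin{proposition}\label{prop:admissible}
If $\CC$ is wqo, then only finitely many languages, of all ranks together, are admissible for $\CC$.
\end{proposition}
\begin{proof}
Cycles form an antichain, so there is $g\geq1$ such that no cycle in $\CC$ has more than $g+2$ vertices.

\medskip\noindent\textbf{Claim 1:} If $W$ is admissible of rank $r$ and $j\in[r]$, then every word of $W$ of length $g$ has a letter containing $j$.

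\smallskip\noindent\emph{Proof of Claim 1.} Suppose that $t\in W$ has length $g$ and no such letter. By (A1) and Lemma \ref{lem:words}(2), $W$ contains a word $aytza$ in which $a$ is a letter containing $j$. This word has a factor $w$, of length at least $g+2$, in which only the first and last letters contain $j$. In $H_w$, the path and the vertex $j$ induce a cycle with at least $g+3$ vertices, a contradiction.\hfill$\blacksquare$

\medskip\noindent\textbf{Claim 2:} For each $r$, there are finitely many admissible languages of rank $r$.

\smallskip\noindent\emph{Proof of Claim 2.} By Lemma \ref{lem:finiteunion}, it suffices to show that their union is wqo. Let $w_0,w_1,\dots$ be distinct words in this union. We may assume that all have length at least $g(r+3)$. Since $\CC$ is wqo, we may also assume, after passing to a subsequence, that there are embeddings $h_n:H_{w_n}\to H_{w_{n+1}}$.

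By Claim 1, the numbered vertices of $H_{w_n}$ have degree at least $r+3$, whereas the vertices of its path have degree at most $r+2$. So $h_n$ maps the numbered vertices onto the numbered vertices, by some permutation of $[r]$. It then maps the path onto a subpath, keeping or reversing its direction. This attaches to $h_n$ an element of the finite group $\operatorname{Sym}(r)\times\{\pm1\}$, in a way compatible with composition.

Choose $m<n$ such that the composite maps $H_{w_0}\to H_{w_m}$ and $H_{w_0}\to H_{w_n}$ have the same group element. The composite map $H_{w_m}\to H_{w_n}$ then preserves both the numbering and the direction. Hence $w_m$ is a factor of $w_n$.\hfill$\blacksquare$

\medskip
It remains to bound the rank. By Claim 2 there is an integer $M$ such that, in each admissible language of rank $2$, every word of length $M$ contains all the letters occurring in that language. Let $W$ be admissible of rank $r\geq2$, and let $w\in W$ have length $M$. For $j\ne j'$, the restriction of $W$ to $\{j,j'\}$ is, after renumbering, admissible of rank $2$. So some letter of $w$ separates $j$ and $j'$. The $r$ sets $\{x: j\in w(x)\}$ are therefore distinct, and $r\leq2^M$.
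\end{proof}

\subsection{Proof of Theorems \ref{thm:main} and \ref{thm:basis}}\label{sub:end}

\begin{proof}[Proof of Theorem \ref{thm:basis}]
(1) Restricting $G$ to a countable union of paths of unbounded length, we may assume that $G$ is countable. By Proposition \ref{prop:extract}, it is enough to show that $\equiv$ has finitely many classes. For bounded clique-width this is Proposition \ref{prop:cw}.

Suppose that $\CC$ is wqo. Call a vertex $v$ \emph{null} if no letter occurring in $W_{\{v\}}$ contains $v$. Any two null vertices are equivalent. If $F$ is a set of $r\geq 1$ pairwise inequivalent vertices, none of them null, then numbering $F$ makes $W_F$ an admissible language of rank $r$. By Proposition \ref{prop:admissible}, $r$ is bounded.

(2) Let $\Sigma=(L,\star,W)$ be reduced and nontrivial, with $\age(Q_\Sigma)\subseteq\CC$. Let $f_1,\dots,f_r$ be the distinct nonzero functions $L\to\{0,1\}$ that have the form $b\mapsto a\star b$ or $b\mapsto b\star a$ for some $a\in L$. Since $\Sigma$ is reduced, the map $b\mapsto\{j:f_j(b)=1\}$ is injective. We use it to identify $L$ with a subset of $2^{[r]}$. Then $W$ satisfies (A1).

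To check (A2), let $w\in W$. Take three components of $Q_\Sigma$, each long enough to contain $w$ and every letter, and a path labelled $w$ in the middle one. For each $j$ choose one expression of $f_j$. If it is $b\mapsto a\star b$, give the number $j$ to a vertex labelled $a$ in the first component. If it is $b\mapsto b\star a$, give that number to a vertex labelled $a$ in the last component. These $r$ vertices are distinct, and the path reads $w$ over them.

So $W$ is admissible for $\CC$. By Proposition \ref{prop:admissible} there are finitely many possibilities for $W$. Each of them determines $L$ and leaves finitely many possibilities for $\star$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Equimorphic graphs have the same age, so Proposition \ref{prop:Q} shows that $(iii)$ implies $(i)$ and $(ii)$. Assume $(i)$ or $(ii)$. By Theorem \ref{thm:basis}(1), $G$ embeds some $Q_\Sigma$, and we may take $\Sigma$ reduced. Since $Q_\Sigma$ has long paths and $G$ is path-minimal, $G$ embeds in $Q_\Sigma$.
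\end{proof}

\section{Proof of Theorem \ref{thm:nonwqo}}

We use the operation behind the graphs $\widehat G_k$ of \cite{PZ}, but on an infinite alphabet. The labelling by powers of $2$ is adapted from the power graphs of \cite{LRZ}.

Let $A\subseteq\NN$ consist of $0$, $1$ and exactly one of the numbers $4j$ and $4j+2$ for each $j\geq1$. There are $2^{\aleph_0}$ such sets. For $x\geq1$ put
\[
u_A(x):=\max\{a\in A: 2^a\text{ divides }x\}.
\]
Consecutive letters of $u_A$ are distinct, since $u_A(x)=0$ exactly when $x$ is odd. Put $a\star b:=1$ if and only if $a\neq b$. Let $w_n:=u_A(1)\cdots u_A(n+1)$ and $G_A:=S_\star(w_0,w_1,\dots)$.

\begin{lemma}\label{lem:GA}
Every path of $G_A$ with at least $11$ vertices lies in one component, and $G_A$ is path-minimal.
\end{lemma}
\begin{proof}
Let $R$ be a path with a transversal edge $vv'$. Let $v$ have component $C$ and label $a$, and let $v'$ have component $C'$ and label $a'$. Then $C\neq C'$ and $a\neq a'$. A vertex that is not adjacent to $v$ lies in $C$ or is labelled $a$, and likewise for $v'$. So a vertex adjacent to neither belongs to the set $Y$ of vertices of $C$ labelled $a'$, or to the set $Y'$ of vertices of $C'$ labelled $a$.

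The sets $Y$ and $Y'$ are independent and completely joined to each other, so their union contains no path with four vertices. Deleting $v$, $v'$ and their neighbours from $R$ removes at most four vertices and leaves at most two subpaths, both in $Y\cup Y'$. Hence $R$ has at most $10$ vertices.

If $2^m>n+1$, then $u_A(x+j2^m)=u_A(x)$ for all $x\leq n+1$ and $j\geq0$. So every factor of $u_A$ of length $2^{m+1}$ contains $w_n$, and Lemma \ref{lem:criterion} applies.
\end{proof}

For $n\geq10$, let $J_n$ be the graph made of a path $p_0\dots p_n$ and a vertex $q$ adjacent to $p_1,\dots,p_{n-1}$ only. The vertex $q$ is the only one of degree greater than $3$. An embedding of $J_n$ in $J_m$ must therefore map $q$ to $q$, the path into the path, and its two ends to the two ends. So the $J_n$ form an antichain.

\begin{lemma}\label{lem:gaps}
Let $a\geq4$ be even. Then $J_{2^{a+1}}$ embeds in $G_A$ if and only if $a\in A$.
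\end{lemma}
\begin{proof}
Call $n$ a \emph{gap} of the letter $b$ if two successive occurrences of $b$ in $u_A$ are at distance $n$. For $n\geq 10$, the graph $J_n$ embeds in $G_A$ if and only if $n$ is a gap of some letter. Indeed, in a copy of $J_n$ the path lies in one component by Lemma \ref{lem:GA}. The vertex $q$ lies in another, since it has more than two neighbours on the path. Its non-neighbours on the path are then exactly the vertices that share its label. Conversely, a gap of $b$ in one component and a vertex labelled $b$ in another give a copy of $J_n$.

A letter $b\in A$ occurs only at multiples of $2^b$, and it occurs at all odd multiples. So its gaps belong to $\{2^b,2^{b+1}\}$. If $b'\in A$ and $b'>b$, then $2^{b'}-2^b$ and $2^{b'}+2^b$ are successive occurrences of $b$, so $2^{b+1}$ is a gap. Thus $2^{a+1}$ is a gap of some letter if $a\in A$, and only if $a\in A$ or $a+1\in A$. The odd number $a+1$ is not in $A$.
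\end{proof}

By Lemma \ref{lem:gaps}, $\age(G_A)$ contains infinitely many of the $J_n$, so it is not wqo. If $A\neq A'$, each of these sets contains an even number $a\geq4$ that is missing from the other, so $\age(G_A)$ and $\age(G_{A'})$ are incomparable. With Lemma \ref{lem:GA}, this proves Theorem \ref{thm:nonwqo}.\qed

\section{Proof of Theorem \ref{thm:none}}

We build graphs in which half of the vertices record their component through the density of their neighbours along long paths.

Let $\nu(y)$ be the exponent of $2$ in the positive integer $y$. Let $\mathcal B:=(B_n)_{n\geq1}$ be a sequence of pairwise distinct nonempty finite sets of positive integers. The graph $K_{\mathcal B}$ has the vertices $(n,x)$ with $1\leq x\leq n$. Such a vertex is \emph{odd} or \emph{even} according to the parity of $x$. The vertices with first coordinate $n$ induce a path $C_n$ in their natural order, and we again call $C_n$ a component. For $m\neq n$, the edges between $C_m$ and $C_n$ are as follows:
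\begin{itemize}
\item two odd vertices are adjacent;
\item two even vertices are not adjacent;
\item an odd vertex $(m,x)$ and an even vertex $(n,y)$ are adjacent if and only if $\nu(y)\in B_m$.
\end{itemize}

\begin{lemma}\label{lem:Kpaths}
Every path of $K_{\mathcal B}$ with at least $8$ vertices lies in one component.
\end{lemma}
\begin{proof}
The even vertices form an independent set, so such a path $R$ has at least four odd vertices. These induce a complete multipartite graph, whose parts are their intersections with the components. With two or more parts this graph would be connected, hence a subpath of $R$ with at least four vertices, and no such path is complete multipartite. So all odd vertices of $R$ lie in one component $C_m$. An even vertex of $R$ outside $C_m$ would have an odd neighbour in $R$. It would then be adjacent to all odd vertices of $C_m$, four of which lie on $R$. This is impossible.
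\end{proof}

Put $d_m:=\frac12+\sum_{b\in B_m}2^{-b-1}$. These numbers are pairwise distinct and greater than $\frac12$. Let $R$ be a path with $M$ vertices inside a component, let $v$ be a vertex of another component, and let $e(v,R)$ be the number of neighbours of $v$ on $R$. The integers $y$ with $\nu(y)=b$ form one residue class modulo $2^{b+1}$. Hence
\begin{equation}\label{eq:density}
\begin{aligned}
|e(v,R)-d_mM|&\leq|B_m|+1&&\text{if $v$ is an odd vertex of $C_m$,}\\
e(v,R)&\leq (M+1)/2&&\text{if $v$ is even.}
\end{aligned}
\end{equation}

\begin{lemma}\label{lem:rigid}
Let $H$ be an induced subgraph of $K_{\mathcal B}$ with long paths. Then there is an $m$ such that $H$ has an odd vertex in $C_m$, and for any such $m$ the graph $H$ does not embed in $K_{\mathcal B}-C_m$.
\end{lemma}
\begin{proof}
Every edge has an odd end, which gives the first assertion. Let $v\in C_m$ be an odd vertex of $H$, and let $h$ embed $H$ in $K_{\mathcal B}$. Let $R$ be a path of $H$ with $M$ vertices. For large $M$, each of $R$ and $h(R)$ lies in a component by Lemma \ref{lem:Kpaths}. These components have at least $M$ vertices, so they contain neither $v$ nor $h(v)$.

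We have $e(h(v),h(R))=e(v,R)$, and by \eqref{eq:density} this number divided by $M$ tends to $d_m>\frac12$ as $M\to\infty$. By \eqref{eq:density} again, $h(v)$ is an odd vertex of a component $C_n$ with $d_n=d_m$. Hence $h(v)\in C_m$.
\end{proof}

Let $K:=K_{\mathcal B}$ for a sequence $\mathcal B$ that lists all nonempty finite sets of positive integers. Let $K':=K_{\mathcal B'}$ for $\mathcal B':=(\{n\})_{n\geq1}$. We now prove the three items of Theorem \ref{thm:none}.

\medskip
(1) If $H$ and $m$ are as in Lemma \ref{lem:rigid}, then $H-C_m$ has long paths and $H$ does not embed in it. So $H$ is not path-minimal.

\medskip
(2) Fix $M\geq 1$. For each $m\leq M$ there are infinitely many $n\geq M$ such that $B_n\cap[M]=B_m\cap[M]$. Choose pairwise distinct such integers $n=\varphi(m)$. Then $(m,x)\mapsto(\varphi(m),x)$ embeds $C_1\cup\dots\cup C_M$ in $K$, because $\nu(x)\leq M$ for all the positions $x$ involved. This can be repeated with disjoint images. So for every $S\in\age(K)$ and every $t$, some member of $\age(K)$ contains $t$ disjoint copies of $S$.

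Let $H$ be an induced subgraph of $K$ with $\age(H)=\age(K)$. It has long paths; take $m$ as in Lemma \ref{lem:rigid}. Each $S\in\age(H)$ has $m+1$ disjoint copies in $H$, and one of them avoids $C_m$. Thus $H-C_m$ has the same age as $H$. By Lemma \ref{lem:rigid}, $H$ does not embed in $H-C_m$, so $H$ is not minimal for its age.

\medskip
(3) In $K'$ we have $d_n=\frac12+2^{-n-1}$. Let $H$ be an induced subgraph of $K'$ with long paths, let $v\in C_m$ be an odd vertex of $H$, and let $R$ be a path of $H$ with $M>2^{m+4}$ vertices. Then $R$ lies in a component other than $C_m$, and \eqref{eq:density} gives $e(v,R)\geq d_mM-2>(M+1)/2$.

Suppose that $h$ embeds the graph induced on $V(R)\cup\{v\}$ in $K'-C_m$. The path $h(R)$ lies in one component, and $h(v)$ has more than $(M+1)/2$ neighbours on it. So $h(v)$ is an odd vertex of another component $C_n$, with $n\neq m$. By \eqref{eq:density}, $|d_n-d_m|M\leq4$. But $|d_n-d_m|\geq2^{-m-2}$, which contradicts the choice of $M$. Hence $H-C_m$, which has long paths, has a strictly smaller age than $H$.\qed

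\end{document}
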